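\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\AQ}{\operatorname{AQ}}
\newcommand{\tors}{\mathrm{torsion}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Closed manifolds defined by geometric lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
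\maketitle

\begin{abstract}
Feichtner and Yuzvinsky identified the algebra $D=D(\LL,\GG)$ of an atomic
lattice $\LL$ with a building set $\GG$ as the Chow ring of a non-complete toric
variety. We ask for a compact space whose whole cohomology is $D$. For every
geometric lattice, representable or not, and every building set we construct a
closed, simply connected, almost complex manifold whose integral cohomology ring
modulo torsion is $D$. Torsion occurs only at primes less than $2\rk\LL$. We also
prove that torsion cannot be avoided: the Chow ring of a binary projective geometry
of large rank is not the integral cohomology ring of any topological space.
\end{abstract}

\section{Introduction}

This article concerns the topological meaning of the graded algebra
$D=D(\LL,\GG)$ that Feichtner and Yuzvinsky \cite{FY} attach to a finite atomic
lattice $\LL$ and a building set $\GG$. For the lattice of flats of a matroid and
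the maximal building set, $D$ is the Chow ring of the matroid.

The algebra has two interpretations in \cite{FY}. If $\LL$ comes from a complex
hyperplane arrangement, then $D$ is the integral cohomology ring of a closed
manifold, the compactification of De~Concini and Procesi \cite{DP}. In general, by
the main theorem of \cite{FY}, it is the Chow ring of a smooth toric variety $X$.
This variety is not complete, and its singular cohomology is usually larger than
$D$ \cite{Bi}. Later work showed that for every geometric lattice $D$ behaves as if
a compact model existed. It satisfies Poincar\'e duality and the Hodge--Riemann
relations \cite{AHK,ADH,PP}, and Cheng \cite{Ch} found a tangent class whose
Hirzebruch genus is the Hilbert series of $D$; see \cite{GP} for related results on
cobordism. On the other hand, for the maximal building set, a smooth projective
complex variety maps to $X$ by a Chow equivalence only if $\LL$ is representable
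over $\mathbb C$ \cite[Thm.~5.12]{AHK}.

Our first result, Theorem~\ref{thm:manifold}, supplies a compact model for all
geometric lattices and all building sets. The toric variety is replaced by a closed
almost complex manifold $W$, and its Chow ring by the whole ring
$H^*(W;\Z)/\tors$. There is no torsion at primes larger than $2\rk\LL$.

One would like to remove the torsion altogether. Our second result,
Theorem~\ref{thm:nospace}, says that this is impossible. If $\LL$ contains a
sufficiently large binary projective geometry, then for no building set is $D$ the
integral cohomology ring of a space, whether a manifold or not. Thus the main
theorem of \cite{FY} has no counterpart in integral singular cohomology, and the
passage to the torsion-free quotient in Theorem~\ref{thm:manifold} is necessary.

We obtain $W$ by surgery on the zero set of a smooth section of a vector bundle over
a product of projective spaces. The surgery follows Sullivan's method for rational
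homotopy types \cite{Su,Mi}. The second theorem rests on a parity invariant of
Koszul homology, which has to vanish on torsion classes when $D$ is a cohomology
ring. We construct a torsion class with odd invariant from the Fano plane.

Section~2 collects what we need about $D$, and section~3 constructs $W$. The
invariant is defined in section~4 and the torsion class in section~5. This class is
first defined over a face ring. Section~6 proves the vanishing statement needed to
lift it to a polynomial ring, and section~7 completes the proof of
Theorem~\ref{thm:nospace}. Section~8 contains examples.

\section{The algebra $D(\LL,\GG)$}

Building sets and nested sets are defined as in \cite[\S2]{FY}. Recall that a
building set contains all irreducible elements, and that it contains $F\vee G$
whenever it contains $F$ and $G$ with $F\wedge G\ne\hat0$.

\begin{definition}
The \emph{face ring} $R(\LL,\GG)$ is the quotient of $\Z[x_G:G\in\GG]$ by the
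monomials with non-nested support. For $F\in\GG$ put
\[
 t_F=\sum_{G\ge F}x_G,\qquad h_F=-t_F .
\]
The algebra $D(\LL,\GG)$ is the quotient of $R(\LL,\GG)$ by the $t_p$, where $p$
runs over the atoms.
\end{definition}

We call the degree in the variables $x_G$ the \emph{weight}. When $D$ is compared
with a cohomology ring, its part $D^i$ of weight $i$ is placed in degree $2i$.

The algebra $D(\LL,\GG)$ is the tensor product of the algebras of the intervals
$[\hat0,G]$, $G\in\max\GG$. So it suffices to state the following known facts for
$\hat1\in\GG$. We write $r_F=\rk F$, and $\OO(y)$ for a line bundle with first Chern
class $y$.

\begin{proposition}\label{prop:known}
Let $\LL$ be geometric of rank $d+1$, and let $\hat1\in\GG$.
\begin{itemize}
\item[\rm(i)] $D$ is free abelian of finite rank and vanishes above weight $d$. The
$h_F$ with $r_F\ge2$ form a basis of $D^1$, and there is an isomorphism
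$\deg:D^d\to\Z$ with $\deg h_{\hat1}^d=1$. For $F\in\GG$ we have $t_F^{r_F}=0$ and
$t_F^{r_F-1}\notin2D$.
\item[\rm(ii)] The pairing $\deg(yy')$ on $D$ is unimodular. For even $d$ its
signature on $D^{d/2}$ is $\sum_i(-1)^i\rk D^i$.
\item[\rm(iii)] The formal sum
\[
 \tau=(d+1)\OO(h_{\hat1})-1+\sum_{F\in\GG\setminus\{\hat1\}}
 \Big(\OO(x_F)-1+r_F\OO(h_F)-r_F\OO(h_F+x_F)\Big)
\]
satisfies $\deg\big(\mathrm{ch}(\lambda_y\tau^\vee)\,\mathrm{td}(\tau)\big)
=\sum_i(-y)^i\rk D^i$.
\item[\rm(iv)] If $\GG$ is maximal, then $\deg(h_{F_1}\cdots h_{F_d})$ is $1$ if
$\rk\bigvee_{i\in J}F_i>|J|$ for all non-empty $J\subseteq\{1,\dots,d\}$, and $0$
otherwise.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) follows from the monic Gr\"obner basis and the monomial basis of
\cite[\S3]{FY}; note that the initial monomial $x_F^{r_F-1}$ of $t_F^{r_F-1}$
belongs to that basis. Part (iii) is \cite[Thm.~1]{Ch}, and part (iv) is the dragon
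Hall--Rado formula of \cite{BES}.

The signature in (ii) is given by the Hodge--Riemann relations \cite{AHK,ADH,PP}.
For the maximal building set unimodularity is \cite[Thm.~6.19]{AHK}. The fan of the
maximal building set subdivides the fan of $\GG$ \cite{FM}. By \cite[Thm.~3]{FY}
and the projection formula, $D(\LL,\GG)$ is therefore an orthogonal direct summand
of the algebra of the maximal building set, and so it is unimodular too.
\end{proof}

\section{The manifold $W$}

We keep the assumptions of Proposition~\ref{prop:known} and first represent the
degree map by a manifold. On $\Pi=\prod_{F\in\GG}\CP^{r_F-1}$ denote the hyperplane
classes by $h_F$. Define classes $x_F$ by $h_F=-\sum_{G\ge F}x_G$ and put
$l_F=h_F+x_F=-\sum_{G>F}x_G$. Let $Q_F=\mathbb C^{r_F}/\OO(-h_F)$, and let
$V\subseteq\Pi$ be the zero set of a transverse smooth section of
\[
 \bigoplus_{F\ne\hat1}Q_F\otimes\OO(l_F).
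\]
Then $V$ is a closed manifold of dimension $2d$, and the Euler sequences show that
its stable tangent bundle is $\tau$.

\begin{proposition}\label{prop:V}
For every polynomial $f$ of weight $d$ in the $x_F$ we have $\int_Vf=\deg f$.
\end{proposition}

\begin{proof}
The Euler class of $Q_F\otimes\OO(l_F)$ is
$\varepsilon_F=(l_F^{r_F}-h_F^{r_F})/x_F$. For a non-empty order filter $U$ in
$\GG$ and $f\in\Z[x_F:F\in U]$, let $\int_Uf$ be the integral of
$f\prod_{F\in U\setminus\{\hat1\}}\varepsilon_F$ over $\prod_{F\in U}\CP^{r_F-1}$.
Write $x_S=\prod_{H\in S}x_H$, and let $J_U$ be the ideal generated by the
polynomials
\begin{equation}\label{eq:DP}
 x_S\,h_F^{\,r_F-\rk\bigvee S},\qquad F\in U,\quad S\subseteq U_{<F}.
\end{equation}
We show by induction that $\int_U$ vanishes on $J_U$ and that
$\int_Uh_{\hat1}^d=1$. This suffices, since $\int_\GG=\int_V$ and $J_\GG$ contains
the defining relations of $D$. The case $U=\{\hat1\}$ is clear.

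Let $U'=U\cup\{G\}$ be a larger filter. Then $\int_{U'}=\int_U\circ\,\pi$, where
$\pi(f)$ is the coefficient of $h_G^{r_G-1}$ in $f\varepsilon_G$, regarded as a
polynomial in $h_G$ over $\Z[x_F:F\in U]$. The map $\pi$ is linear over this ring,
sends $1$ to $1$, kills the multiples of $h_G^{r_G}$, and sends multiples of $x_G$ to
multiples of $l_G^{r_G}$. It remains to prove that
\[
 l_G^{r_G}x_Sh_F^c\in J_U\qquad\text{for }F>G,\quad S\subseteq U_{<F},\quad
 c=r_F-\rk\big(G\vee\textstyle\bigvee S\big).
\]
We have $l_G=h_F-\sum x_H$, summed over $H>G$ with $H\not\ge F$. By semimodularity
$x_Sh_F^{c+r_G}\in J_U$, so we need only show $x_Hx_Sh_F^c\in J_U$ for these $H$.

Put $F'=H\vee F$; it lies in $U$ and is larger than $H$. If $H'\ge F$ and
$H'\not\ge F'$, then $H$ and $H'$ are incomparable and lie above $G$, so $x_Hx_{H'}$
is of the form (\ref{eq:DP}). Hence $x_Hh_F\equiv x_Hh_{F'}$ modulo $J_U$.
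Semimodularity gives $c\ge r_{F'}-\rk(H\vee\bigvee S)$, so
$x_Hx_Sh_{F'}^c\in J_U$.
\end{proof}

\begin{theorem}\label{thm:manifold}
Let $\LL$ be a geometric lattice and $\GG$ a building set in $\LL$. There is a
closed, simply connected, almost complex manifold $W$ of real dimension
$2(\rk\LL-|\max\GG|)$ with an isomorphism of graded rings
\[
 D(\LL,\GG)\cong H^*(W;\Z)/\tors ,
\]
such that $H^*(W;\Z)$ has no $p$-torsion for primes $p\ge2\rk\LL$. If
$\hat1\in\GG$, its Chern classes are those of $\tau$.
\end{theorem}

\begin{proof}
By taking products we may assume $\hat1\in\GG$. For $d\le1$ take $W=\CP^d$. For
$d=2$ blow up $\CP^2$ in one point for each element of rank $2$ in $\GG$. Now let
$d\ge3$ and $\Lambda=\Z[1/(2d+1)!]$.

\smallskip\noindent
{\bf 1. A target for surgery.}
We use the following theorem of Anick \cite{An1,An2}. If $p$ is the least prime not
invertible in $\Lambda$ and $n<p-1$, then every free differential graded Lie algebra
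over $\Lambda$ with finitely many generators, of degrees between $1$ and $n-1$, is
the model of a simply connected $\Lambda$-local complex $Y$. Its enveloping algebra
is an Adams--Hilton model of $Y$. Apply this to Quillen's Lie algebra of the coalgebra
dual to $D\otimes\Lambda$. The enveloping algebra is the cobar construction of that
coalgebra, so $H^*(Y;\Lambda)\cong D\otimes\Lambda$ as a ring.

Let $B=\prod_{r_F\ge2}\CP^\infty\supset\Pi$. Then $H^*(B)=\mathrm{Sym}\,D^1$, and
$\tau$ is defined on $B$. Let $B'$ be the homotopy pullback of $Y\to B_\Lambda$
along the localization $B\to B_\Lambda$. It is simply connected, with
$\pi_2B'=\pi_2B$ and $H^*(B';\Lambda)=D\otimes\Lambda$.

The fibre of $B'\to B$ is $\Lambda$-local, so the groups $H_*(B,B';\Z)$ are
$\Lambda$-modules. The stable stems of degrees $1,\dots,2d$ vanish after tensoring
with $\Lambda$. By the Atiyah--Hirzebruch spectral sequence, the relative bordism
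group of $2d$-manifolds over $(B,B')$ with stable tangent bundle $\tau$ is
$H_{2d}(B,B';\Lambda)$. The image of $V$ in this group is zero by
Proposition~\ref{prop:V}. After replacing $V$ by a bordant manifold, we thus have a
normal map $V\to B'$ under which $[V]$ is the functional $\deg$.

\smallskip\noindent
{\bf 2. Surgery.}
We use simply connected surgery \cite{Wa} with coefficients in $\Lambda$, as in
\cite[\S13]{Su} and \cite{TW}. First make $V$ connected and simply connected, and
$\pi_2V\to\pi_2B'$ onto. By Serre's form of the Hurewicz theorem, the lowest
non-zero group $H_i(B',V;\Lambda)$ is $\pi_i(B',V)\otimes\Lambda$. It is finitely
generated over $\Lambda$, so for $i\le d$ finitely many surgeries kill it. After
that, by Poincar\'e duality in $V$ and in $D$, the only kernel left is a free module
$K\subseteq H_d(V;\Lambda)$. It is an orthogonal summand with complement
$D^{d/2}\otimes\Lambda$, which is zero for odd $d$.

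We claim that $K$ has a Lagrangian. As $\Lambda$ is a principal ideal domain, it is
enough to find one over $\Q$. For odd $d$ the form is symplectic. For even $d$, the
signature theorem and Proposition~\ref{prop:known}(ii),(iii) at $y=1$ show that $V$
and $D$ have the same signature. Both forms are unimodular over $\Z$, so they have
the same class in the Witt group of $\Q$, and $K\otimes\Q$ is hyperbolic.

Multiply a basis of the Lagrangian by a suitable even integer invertible in
$\Lambda$. Its elements then come from $\pi_{d+1}(B',V)$, and all their intersection
and self-intersection numbers vanish. Since $d\ge3$, they are represented by disjoint
framed embedded spheres. Surgery on these kills $K$ and gives a simply connected
manifold $W\to B'$ with $H^*(W;\Lambda)=D\otimes\Lambda$.

\smallskip\noindent
{\bf 3. Conclusion.}
The last equality gives the statement on torsion. The image of $H^*(B)$ in
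$H^*(W;\Z)/\tors$ is $D$. It has finite index, and the intersection form restricts to
the unimodular pairing of $D$. So the index is $1$. Finally,
Proposition~\ref{prop:known}(iii) at $y=-1$ says that $\int_Wc_d(\tau)$ is the Euler
characteristic of $W$. A stable complex structure with this property on a closed
connected manifold comes from an almost complex structure \cite{Sut}.
\end{proof}

\section{An obstruction in Koszul homology}

Let $A=R/I$ with $I=(q_1,\dots,q_s)$. The Koszul complex $K(q;R)$ is the exterior
algebra over $R$ on $e_1,\dots,e_s$ with differential $\delta e_i=q_i$. In the graded
case $e_i$ has the weight of $q_i$. We write $H_*$ for its homology and put
\[
 \KK(A/R)=H_2/(H_1\cdot H_1).
\]
We denote the cotangent complex by $\mathbb L$, and Andr\'e--Quillen homology and
cohomology by $\AQ_*$ and $\AQ^*$ \cite{And,Qu}. The following identification is
classical; we recall the argument.

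\begin{lemma}\label{lem:AQ}
There is an isomorphism $\KK(A/R)\cong\AQ_3(A/R;A)$, natural for maps of Koszul
complexes.
\end{lemma}

\begin{proof}
The ring $H_*$ is the homotopy ring of the derived quotient $\mathbf K$ of $R$ by the
$q_i$. Since $\mathbb L_{\mathbf K/R}$ is free on generators of degree $1$, we have
$\AQ_3(A/R;A)=\pi_3\mathbb L_{A/\mathbf K}$. The homology of
$\mathbb L_{A/\mathbf K}$ starts in degree at least $2$, and that of its higher
derived symmetric powers in degree at least $4$. So Quillen's spectral sequence
identifies $\pi_3\mathbb L_{A/\mathbf K}$ with
$\pi_3(A\otimes^{L}_{\mathbf K}A)$. In the spectral sequence that computes this group
from $\mathrm{Tor}^{H_*}_i(A,A)_j$, all terms with $j<i$ vanish. What is left in
total degree $3$ is $\mathrm{Tor}^{H_*}_1(A,A)_2=\KK(A/R)$.
\end{proof}

Now let $R$ be a polynomial ring $P=\Z[x_v]$, or its quotient by a monomial ideal.
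The symmetric biderivation
\[
 \{f,g\}=\sum_vx_v\,\partial_vf\,\partial_vg
\]
is well defined on $R$. Assume that $\{q_i,q_i\}\in I$ for all $i$. This holds when
$D(\LL,\GG)$ is presented over the polynomial ring or over the face ring, because
$\{t_p,t_p\}=t_p$. The bracket then induces an alternating form on $I/I^2$ with
values in $A/2A$.

\begin{definition}
For a cycle $z=\sum_{i<j}g_{ij}e_ie_j$ put
\[
 \kappa(z)=\sum_{i<j}g_{ij}\{q_i,q_j\}\in A/2A .
\]
\end{definition}

This depends only on the image $\sum g_{ij}\,q_i\wedge q_j$ of $z$ in
$\bigwedge^2(I/I^2)$, which is zero for boundaries and for products of $1$-cycles.
So $\kappa$ is defined on $\KK(A/R)$ and is natural for ring maps that preserve the
bracket.

The next proof uses the singular Cartan model of Franz \cite{Fr1}. A correction to
the product on a Koszul complex at the prime $2$ also occurs in his description of
the cohomology rings of toric varieties \cite{Fr2}.

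\begin{proposition}\label{prop:obstruction}
Let $A=P/I$ be as above, with the $q_i$ homogeneous. Suppose that a finite complex
$W$ satisfies $H^*(W;\Z)/\tors\cong A$ and has no $2$-torsion in its cohomology. Then
$\kappa$ vanishes on the torsion subgroup of $\KK(A/P)$.
\end{proposition}

\begin{proof}
We may replace $W$ by a homotopy equivalent open manifold. Let $T$ be the torus with
$H^*(BT)=P$, and $Z\to W$ a principal $T$-bundle whose characteristic map induces
$P\to A$. The Cartan complex $P\otimes\Omega^*(Z)^T$, with differential
$d_T=d+\sum x_v\iota_v$, has cohomology $A\otimes\R$. Choose $f_i$ with
$d_Tf_i=q_i$. As there is no odd cohomology, $e_i\mapsto f_i$ induces a homomorphism
$\mu:\KK(A/P)\to A\otimes\R$. It vanishes on torsion, so it suffices to prove that
\begin{equation}\label{eq:half}
 \mu(z)+\frac12\sum_{i<j}g_{ij}\{q_i,q_j\}\ \in\ A\otimes\Z_{(2)}
\end{equation}
for every homogeneous cycle $z=\sum_{i<j}g_{ij}e_ie_j$.

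\smallskip\noindent
{\bf 1. Integral classes.}
Write $C_*$ for normalized smooth singular chains. Under the shuffle product the
chains on a torus form a strictly graded commutative algebra with divided powers
\cite{Ca}. It acts on the chains of any manifold with an action of the torus. On the
cochain defined by an invariant form, a chain of the torus acts as contraction with
the multivector of its periods.

Let $C$ be a complex with an action of an exterior algebra on cycles $\lambda_v$ of
degree $1$. For $\Bbbk=\Z_{(2)}$ or $\R$, let $\CC(C,\lambda;\Bbbk)$ be
$P\otimes\Hom(C,\Bbbk)$, with $\sum x_v\lambda_v^*$ added to the differential. We
call a cohomology class of $\CC(C,\lambda;\R)$ \emph{integral} if it comes from
$\Z_{(2)}$. For $C=C_*(Z)$ and the coordinate loops $\lambda_v$ of $T$, the
cohomology of this complex is $H_T^*(Z;\Bbbk)=A\otimes\Bbbk$ as a $P$-module
\cite{Fr1}. Integration maps the Cartan complex to $\CC(C_*(Z),\lambda;\R)$, and the
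integral classes there form $A\otimes\Z_{(2)}$.

\smallskip\noindent
{\bf 2. An integral class on $Z^s$.}
Let a superscript $(i)$ refer to the $i$-th factor of $Z^s$ or $T^s$, and put
\[
 \lambda_v^+=\sum_i\lambda_v^{(i)},\qquad
 \zeta=\sum_{i<j}g_{ij}f_i^{(i)}f_j^{(j)} .
\]
We claim that the cocycle $\zeta$ has an integral class in
$\CC(C_*(Z^s),\lambda^+;\R)$. By the shuffle map we may replace $C_*(Z^s)$ with
$C_*(Z)^{\otimes s}$. Then $\zeta$ becomes the image of $z$ under the tensor product
over $P$ of the chain maps
\[
 K(q_i;P)\to\CC(C_*(Z),\lambda;\R),\qquad 1\mapsto1,\quad e_i\mapsto f_i .
\]
Now $q_i$ is also the coboundary of a cochain $f_i'$ over $\Z_{(2)}$, and the odd
cocycle $f_i-f_i'$ is exact. So each of these maps is $P$-linearly homotopic to one
defined over $\Z_{(2)}$. This proves the claim.

\smallskip\noindent
{\bf 3. Restriction to the diagonal.}
Let $\lambda_v^\Delta$ be the diagonal loop in the product $\R^s/\Z^s$ of the $v$-th
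circles. Let $\epsilon_1,\dots,\epsilon_s$ be the standard basis of $\R^s$, and
$\Theta_v$ the sum of the affine triangles with vertices $0$,
$\epsilon_1+\dots+\epsilon_{j-1}$, $\epsilon_1+\dots+\epsilon_j$ for $2\le j\le s$.
The boundary of $\Theta_v$ is $\lambda_v^+-\lambda_v^\Delta$, and its period is
$\frac12\sum_{i<j}\epsilon_i\wedge\epsilon_j$. With the appropriate sign,
$\exp(\pm\sum x_v\Theta_v^*)$ is therefore an isomorphism of complexes
\[
 \CC(C_*(Z^s),\lambda^+;\Bbbk)\longrightarrow\CC(C_*(Z^s),\lambda^\Delta;\Bbbk).
\]
It is defined over $\Z$ because of the divided powers. Apply it to $\zeta$ and
restrict to the diagonal $Z\subseteq Z^s$. We find that the class of
\[
 \sum_{i<j}g_{ij}\sum_S\pm\,2^{-|S|}\,x_S\,(\iota_Sf_i)(\iota_Sf_j)
\]
is integral. Here $S$ runs over the sets of variables, $\iota_S=\prod_{v\in S}\iota_v$,
and the terms with $S=\emptyset$ give $\mu(z)$.

We have $\iota_v=\partial_vd_T-d_T\partial_v$. Hence $\iota_vf_i$ is closed with class
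$\partial_vq_i$, and $\iota_Sf_i$ is exact for $|S|\ge2$. The signs of the terms with
$|S|=1$ do not matter modulo $A$, so (\ref{eq:half}) follows.
\end{proof}

\section{The Fano cycle}

Let $\LL_n$ be the lattice of subspaces of $\F_2^n$ with the maximal building set.
We write $R_n$ and $D_n$ for its two rings, and $K_n$ for the Koszul complex of the
$t_p$ over $R_n$. We use projective language and identify points with non-zero
vectors.

An injection $j:\LL_n\to\LL_{n'}$ that preserves joins and $\hat0$ induces a ring map
$j_*:R_n\to R_{n'}$ with $j_*t_F=t_{jF}$. It sends $x_F$ to the sum of those $x_G$
for which $F$ is the largest element with $jF\le G$. An injective linear map $\gamma$
induces in this way a map $\gamma_*$ of Koszul complexes.

Put $\theta_{u,v}=e_u-e_v$. We say that $\theta_{u,v}$ is \emph{closed on} a subspace
$F$ if $u,v\notin F$ and $u+v\in F$. A subspace comparable with $F$ then contains $u$
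if and only if it contains $v$, so $x_F\theta_{u,v}$ is a cycle.

\begin{definition}
Let $a,b,c$ be a basis of $\F_2^3$, let $o=a+b+c$, and let $\ell_0$ be the line
$\{a+b,b+c,a+c\}$. The \emph{Fano cycle} is the element
\begin{equation}\label{eq:fano}
 \varphi=x_o(e_ae_b+e_be_c+e_ce_a)-\sum\Big(x_{\langle o,a\rangle}\theta_{o,b+c}
 +x_{b+c}\theta_{a,a+b}+x_{\ell_0}e_{b+c}\Big)\theta_{b,c}
\end{equation}
of $K_3$, where the sum is over the cyclic permutations of $a,b,c$.
\end{definition}

It is modelled on the fact that the points of $\ell_0$ are in both the Ceva and the
Menelaus position for the triangle $abc$. The same fact forces $-1=1$ in the Tutte
group of Dress and Wenzel \cite{DW}.

Let us check that $\delta\varphi=0$. Since $\sum\theta_{b,c}=0$, the first term has
boundary $x_o\sum t_a\theta_{b,c}=\sum x_ox_{\langle o,a\rangle}\theta_{b,c}$. The
element $\theta_{b,c}$ is closed on $\langle o,a\rangle$, $b+c$ and $\ell_0$. The
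expression in large parentheses has boundary
\[
 x_{\langle o,a\rangle}(x_o-x_{b+c})+x_{b+c}(x_{\langle o,a\rangle}-x_{\ell_0})
 +x_{\ell_0}(x_{b+c}+t_{\ell_0})=x_ox_{\langle o,a\rangle}+x_{\ell_0}t_{\ell_0},
\]
and the assertion follows. If $\sigma$ exchanges $b$ and $c$, then (\ref{eq:fano})
also gives
\begin{equation}\label{eq:swap}
 \varphi+\sigma_*\varphi=\sum x_{b+c}\,\theta_{a+b,a+c}\,\theta_{b,c} .
\end{equation}

\begin{proposition}\label{prop:torsion}
Let $\gamma:\F_2^3\to\F_2^4$ be an injective linear map with image $H$. Then
$z(\gamma)=x_H\gamma_*\varphi$ is a torsion element of $\KK(D_4/R_4)$.
\end{proposition}

\begin{proof}
We compute in the $D_4$-module $\KK(D_4/R_4)\otimes\Q$.

\smallskip\noindent
{\bf 1.} \emph{If $\theta$ and $\theta'$ are closed on a point $p$, then every $x_G$
annihilates $x_p\theta\theta'$.}

Write $\theta=\theta_{u,u+p}$ and $\theta'=\theta_{v,v+p}$. We may assume that
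$p,u,v$ span a plane $G_0$, as otherwise $\theta\theta'=0$. If $p\notin G$, then
$x_Gx_p=0$. If $p\in G$ and $G\not\ge G_0$, then one of $\theta,\theta'$ is closed on
$G$, so $x_Gx_p\theta\theta'$ is a product of two $1$-cycles. The remaining cases
$G=\hat1$ and $G=G_0$ follow from the relations $t_w=0$ for a point $w\notin G_0$,
and $t_p=0$.

\smallskip\noindent
{\bf 2.} \emph{If $F=\gamma^{-1}G$ is a point or a line, then
$x_G\gamma_*\varphi=0$.}

The chain map $x_G\gamma_*$ factors through the quotient $K_F$ of $K_3\otimes\Q$ by
the variables incomparable with $F$. The variables that remain are $x_F$, $x_{\hat1}$
and $y_i=x_{F_i}$, where $F_1,F_2,F_3$ are the lines or points incident with $F$.
The $\theta$ closed on $F$ span a $3$-dimensional space $U$ of cycles in $K_F$. Take
$p_i=F_i$ if $F$ is a line, and $p_i\in F_i\setminus F$ if $F$ is a point. Then
$\delta\theta_{p_i,p_j}=y_i-y_j$.

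Use two of the $t_p$ to eliminate $x_{\hat1}$ and $x_F$. This shows that $K_F$ is
quasi-isomorphic to $\bigwedge U\otimes K'$, where $K'$ is the Koszul complex of
$y_1-y_2$, $y_2-y_3$ over $\Q[y_1,y_2,y_3]/(y_iy_j:i\ne j)$. We have $H_2(K')=0$ and
$H_0(K')=\Q[y]/(y^2)$, in which $x_F$ is $-y$ or $-2y$. In weight $2$ the group
$H_1(K')$ is spanned by $y_1\theta_{p_2,p_3}$ and its cyclic images, and these are
cycles in $K_3$.

It follows that $H_2(K_F)$ is spanned in weight $3$ by products $\xi\theta$, where
$\theta$ is closed on $F$ and $\xi$ is a $1$-cycle of $K_3$: either one of the three
just named, or $x_F\theta'$ with $\theta'\in U$. The image
$(\gamma_*\xi)(x_G\gamma_*\theta)$ of $\xi\theta$ is a product of two $1$-cycles. As
$\varphi$ has weight $3$, the claim follows.

\smallskip\noindent
{\bf 3.} \emph{If $p\notin H$ is a point, then $z(\gamma)=x_p\gamma_*\varphi$.}

Indeed, $t_p-t_{\gamma a}$ is $x_p-x_H$ plus a combination of variables $x_G$ as in
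step~2.

\smallskip\noindent
{\bf 4.} \emph{If $p\notin H$ and $\gamma'\equiv\gamma$ modulo $p$, then
$z(\gamma')=z(\gamma)$.}

The image of $\gamma'$ does not contain $p$ either. For $r\in R_3$ we have
$x_p\gamma'_*r=x_p\gamma_*r$. Moreover $e_{\gamma'u}=e_{\gamma u}+\theta_u$, where
$\theta_u$ is zero or closed on $p$. So $x_p\gamma'_*\varphi-x_p\gamma_*\varphi$ is a
sum of terms $(x_p\theta_u)\gamma_*(\partial\varphi/\partial e_u)$ and terms
$x_Gx_p\theta_u\theta_v$. The former are products of $1$-cycles, since
$\partial/\partial e_u$ anticommutes with $\delta$. The latter vanish by step~1. Now
apply step~3.

\smallskip
Identify $\gamma$ with the triple of images of the basis vectors, again written
$(a,b,c)$. By step~4, $z$ does not change if one member of the triple is replaced by
a vector outside the span of the triple. For $c'\notin H$ we get
\[
 z(a,b,c)=z(a,b,c')=z(a,c,c')=z(a,c,b).
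\]
On the other hand $x_H\gamma_*x_{b+c}=x_Hx_{b+c}$, so (\ref{eq:swap}) and step~1 give
$z(a,b,c)+z(a,c,b)=0$. Hence $z(a,b,c)=0$.
\end{proof}

\section{Cotangent cohomology of the face rings}

The obstruction to lifting a torsion class from a face ring to a polynomial ring lies
in the third Andr\'e--Quillen group of the face ring. Over a field, the multigraded
pieces of such groups were described topologically by Altmann and Christophersen
\cite{AC} and, in degrees $3$ and $4$ for flag complexes, by Ilten, Meazzini and
Petracci \cite{IMP}. We need a vanishing statement over $\Z$ and prove it directly.
We begin with two facts about order complexes; homology is reduced and integral.

\begin{lemma}\label{lem:conn}
Let $F\le X\le Y\le G$ be subspaces with $F<Y$ and $X<G$, and let $r=\dim G/F$.
\begin{itemize}
\item[\rm(i)] The posets $(F,G)\setminus[Y,G)$ and $(F,G)\setminus(F,X]$ have free
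homology concentrated in degree $r-2$.
\item[\rm(ii)] If $r\ge9$, the poset
$\Gamma(F,X,Y,G)=(F,G)\setminus\big((F,X]\cup[Y,G)\big)$ has no homology in degrees
$\le2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By duality it suffices to treat the first poset. If $Y$ covers $F$, it is a
geometric semilattice with the least element removed, and so it is shellable
\cite{WW}. In general choose $p\le Y$ covering $F$ and start from
$(F,G)\setminus[p,G)$. Add the elements $E\ge p$ with $E\not\ge Y$ in order of
decreasing dimension. Each is a cone point over the join of $(F,E)\setminus[p,E)$ and
$(E,G)\setminus[Y\vee E,G)$. By induction on $r$, this join has free homology
concentrated in degree $r-3$.

(ii) By duality we may assume $\dim G/X\ge5$. We pass from $\Gamma$ to
$(F,G)\setminus[Y,G)$ by adding the elements $E\in(F,X]$, $E\ne Y$, in order of
decreasing dimension. Each is a cone point over $(E,G)\setminus[Y,G)$, which by (i)
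has no homology in degrees $\le2$. So the homology in degrees $\le2$ does not change,
and in the end it is zero by (i).
\end{proof}

Fix $m\ge1$ and let $j:\LL_4\to\LL_{4m}$ be given by $jF=F\otimes\F_2^m$. Put $R=R_4$
and $R'=R_{4m}$. Let $\rho:R'\to R$ send $x_{jF}$ to $x_F$ and all other variables to
zero. Then $\rho j_*$ is the identity. We represent $\mathbb L_{R/\Z}$ and
$\mathbb L_{R'/\Z}$ by complexes of finitely generated free modules, multigraded by
the exponents of the variables.

\begin{proposition}\label{prop:rigid}
For all sufficiently large $m$, the map
\[
 \AQ^3(R'/\Z;R')\longrightarrow\AQ^3(R/\Z;R)
\]
induced by $j_*$ and $\rho$ is zero in weight $-1$.
\end{proposition}

\begin{proof}
Let $w$ bound the weights of the generators of $\mathbb L_{R/\Z}$ in homological
degree $3$, and let $m\ge w+9$. Write a multidegree of weight $-1$ as $\ba-\bb$, where
$\ba,\bb\ge0$ have disjoint supports $a,b$. A cocycle of this multidegree takes values
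in the ideal $(x^\ba)$. So its image is zero unless $a$ is a chain in $j(\LL_4)$ and
$|\ba|<w$. In that case $1\le|b|\le w$, and we prove that
$\AQ^3(R'/\Z;R')_{\ba-\bb}=0$.

\smallskip\noindent
{\bf 1. Reduction to chains.}
For a chain $\sigma$ of non-zero subspaces, possibly empty, let
$P_\sigma=\Z[x_v:v\in\sigma]$. These quotients of $R'$ form a diagram, with maps from
larger chains to smaller ones. If a diagram is constant on an order filter and zero
elsewhere, its derived limits are the cohomology groups of that filter. Applied to
each monomial, this shows that $\lim P_\sigma=R'$ and that the higher limits vanish.
Put
\[
 \Phi^l(\sigma)=\AQ^l(R'/\Z;P_\sigma)_{\ba-\bb} .
\]
By the spectral sequence of the derived limit, it suffices to show that
$\lim^i\Phi^l=0$ for $i+l=3$.

\smallskip\noindent
{\bf 2. The diagrams $\Phi^l$.}
Let $b^\circ$ be the set of non-zero subspaces outside $b$ that are comparable with
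all elements of $b$. For a set $S$ of subspaces, let $R_S\subseteq R'$ be generated
by the $x_v$, $v\in S$. We claim that, naturally in $\sigma$,
\begin{equation}\label{eq:Phi}
 \Phi^l(\sigma)=
 \begin{cases}
 \AQ^l(R_b/\Z;P_{\sigma\cap b})_{-\bb}&\text{if }a\subseteq\sigma\subseteq b\cup b^\circ,\\
 0&\text{otherwise.}
 \end{cases}
\end{equation}
There are no non-zero cochains unless $a\subseteq\sigma$. If $a\subseteq\sigma$, only
generators whose multidegree is supported in $S=\sigma\cup b$ contribute, so we may
replace $R'$ by $R_S$.

Suppose that $v\in\sigma\setminus b$ is incomparable with $u\in b$. The
$v$-coordinate of $\ba-\bb$ is non-negative, so the cochains do not change when we
invert $x_v$ in $P_\sigma$. By localization we may then replace $R_S$ by $R_S/(x_u)$.
But now $x_u$ does not occur at all, while the $u$-coordinate of $\ba-\bb$ is negative.
So $\Phi^l(\sigma)=0$.

In the remaining case $R_S=R_b\otimes P_{\sigma\setminus b}$. The cohomology of a
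tensor product is the direct sum of the cohomologies of the two factors. With
coefficients in $P_\sigma$, the summand of one factor has non-negative degree in the
variables of the other. This proves (\ref{eq:Phi}).

The same argument shows that $\Phi^l=0$ if $b$ splits into two non-empty parts such
that each element of one is comparable with each element of the other. So we may
assume that the incomparability graph of $b$ is connected, and that
$a\subseteq b^\circ$.

\smallskip\noindent
{\bf 3. The limits.}
Filter $\Phi^l$ by the size of $\sigma\cap b$. The quotients are direct sums, over
the chains $\beta\subseteq b$, of diagrams that have a constant value $C$ on
$\{\sigma:a\cup\beta\subseteq\sigma\subseteq\beta\cup b^\circ\}$ and are zero
elsewhere. This set is the difference of two filters. The filter of all
$\sigma\supseteq a\cup\beta$ is contractible. The smaller one is homotopy equivalent
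to the poset
\[
 \Gamma_\beta=\{v\ne\hat0:\ v\notin\beta\cup b^\circ,\ v\text{ is comparable with
 all elements of }a\cup\beta\}.
\]
So $\lim^i$ of such a diagram is $\widetilde H^{i-1}(\Gamma_\beta;C)$.

Suppose $|b|\ge2$, and put $X=\bigwedge b$, $Y=\bigvee b$. By connectedness
$X,Y\notin b$ and $b^\circ=(\hat0,X]\cup[Y,\hat1]$. Let $F\le X$ and $G\ge Y$ be the
nearest elements of $a\cup\{\hat0,\hat1\}$. They lie in $j(\LL_4)$, so
$\dim G/F\ge m$. We have $\Gamma_\emptyset=\Gamma(F,X,Y,G)$. For
$\beta=\{u_1<\dots<u_s\}$ the poset $\Gamma_\beta$ is the join
\[
 \big((F,u_1)\setminus(F,X]\big)*(u_1,u_2)*\dots*(u_{s-1},u_s)*
 \big((u_s,G)\setminus[Y,G)\big).
\]
By Lemma~\ref{lem:conn}(i) its homology lies in degree $\dim G/F-s-2\ge3$. Together
with Lemma~\ref{lem:conn}(ii) this gives $\lim^i\Phi^l=0$ for $i\le3$.

Finally, let $b=\{u\}$. Then $R_b$ is a polynomial ring and $\Phi^l=0$ for $l>0$, so
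we need only $\widetilde H^2(\Gamma_\beta;C)=0$. The poset $\Gamma_{\{u\}}$ is empty.
The poset $\Gamma_\emptyset$ is a point if $u=\hat1$. Otherwise it is the disjoint
union of a point and $\Gamma(F,u,u,G)$, with $F<u<G$ chosen as before, and
Lemma~\ref{lem:conn}(ii) applies again.
\end{proof}

\section{Binary projective geometries}

Fix an odd $m$ as in Proposition~\ref{prop:rigid}. Then fix an odd $N$ that bounds
the weights of the generators of $\mathbb L_{R/\Z}$ and $\mathbb L_{R'/\Z}$ in
homological degrees $\le4$. Put
\[
 k=mN,\qquad n=4k .
\]
Tensoring with $\F_2^N$ embeds $\LL_{4m}$ in $\LL_n$, which gives ring maps
$R\to R'\to R_n\to D_n$. Let $M\subseteq A'\subseteq D_n$ be the images of $R$ and
$R'$.

\begin{lemma}\label{lem:model}
\begin{itemize}
\item[\rm(i)] The degree pairing is unimodular on $A'$, and $R'\to A'$ is bijective
in weights less than $N$.
\item[\rm(ii)] The ideal $\ker\rho$ annihilates $M^i$ for $i\ge n-N$.
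\end{itemize}
\end{lemma}

\begin{proof}
Let $E$ be the dual of $\overline{\F}_2^{\,n}$. For $G\in\LL_{4m}$ let
$G^\perp\subseteq E$ be the annihilator of $G\otimes\F_2^N$. The wonderful model $Y$
of these subspaces is the closure of the image of $\PP(E)$ in
$\prod_{G\ne\hat0}\PP(E/G^\perp)$. Its hyperplane classes are the $h_G$, and its
boundary divisors have classes $x_G$, $G\ne\hat1$. By \cite[Thms.~3.1, 3.2]{Li}, the
integral Chow motive of $Y$ is a sum of Tate motives, and its Chow ring has the basis
\[
 x_{G_1}^{m_1}\cdots x_{G_s}^{m_s},\qquad
 \hat0=G_0<G_1<\dots<G_s=\hat1,\quad m_i<N\dim G_i/G_{i-1},
\]
where $m_s\ge0$ and the other $m_i$ are positive. The wonderful model of all
$\F_2$-rational hyperplanes has Chow ring $D_n$ and maps birationally to $Y$. Pullback
is injective and preserves the hyperplane classes, so it identifies the Chow ring of
$Y$ with $A'$. This proves (i).

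Let $G\notin j(\LL_4)$, and let $F_0$ be the largest element of $\LL_4$ with
$jF_0\le G$. The divisor of $G$ is birational to $\PP(G^\perp)\times\PP(E/G^\perp)$.
Its projection to $\PP(E/(jF)^\perp)$ factors rationally through $\PP(G^\perp)$ if
$F\not\le F_0$, and through $\PP(E/(jF_0)^\perp)$ if $F\le F_0$. So its image in
$\prod_{F\ne\hat0}\PP(E/(jF)^\perp)$ has dimension at most
\[
 n-N\dim G-1+N\dim jF_0\ <\ n-N .
\]
Hence $x_G$ annihilates every product of $n-N$ of the classes $h_{jF}$. These classes
generate $M$, and the $x_G$ generate $\ker\rho$.
\end{proof}

The $t_F$ form a basis of the linear forms in $R$, and there is a ring map
\[
 \psi:R\to R,\qquad\psi(t_F)=t_F^k .
\]
Indeed, after restriction to a chain $\sigma$ the polynomial $\psi(x_F)$ vanishes
unless $F\in\sigma$, so $\psi$ respects the relations. Put $A_k=R/(t_p^k)$, where $p$
runs over the points. For the class $z=z(\gamma)$ of Proposition~\ref{prop:torsion},
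$\psi z$ is a torsion element of weight $n$ in $\KK(A_k/R)$. Points of $\LL_4$ have
rank $k$ in $\LL_n$, so $R\to D_n$ factors through $A_k$. Let $z_n$ be the image of
$\psi z$ in $\KK(D_n/R_n)$.

\begin{lemma}\label{lem:odd}
We have $\kappa(z_n)=t_{\hat1}^{\,n-1}$ in $D_n/2D_n$.
\end{lemma}

\begin{proof}
We must show that $\kappa(z_n)$ has odd degree. Regard the Fano plane as the plane
$H$ in $\LL_4$, and $\LL_4$ as a sublattice of $\LL_n$. We have
$\{t_u,t_v\}=t_{u\vee v}$, and $k$ is odd. So a term $x_Fe_ue_v$ of $\varphi$, with
$\ell=u\vee v$, contributes
\[
 (t_H^k-t_{\hat1}^k)\;\psi(\gamma_*x_F)\;t_u^{k-1}t_v^{k-1}t_\ell .
\]
Here $\psi(\gamma_*x_F)$ is $t_F^k-t_H^k$ for a line $F$. For a point $F$ it is
$t_F^k-\sum_{\ell'}t_{\ell'}^k+2t_H^k$, summed over the three lines of $H$ through
$F$.

We apply Proposition~\ref{prop:known}(iv), with all ranks multiplied by $k$. The
summand $t_H^k$ of the first factor contributes zero. For $E\le H$ the degree of
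$h_{\hat1}^kh_E^kh_u^{k-1}h_v^{k-1}h_\ell$ is $0$ if $E$ is a point or $E=\ell$, and
$1$ otherwise. So the contribution is odd exactly when $F$ is the line $\ell$ or a
point outside $\ell$.

In (\ref{eq:fano}) the three terms with $x_o$ contribute an odd number each. So do
the four terms with $x_{b+c}$, for each cyclic permutation. The terms with
$x_{\langle o,a\rangle}$ and $x_{\ell_0}$ contribute nothing, because these lines
contain neither $b$ nor $c$. The total $3+12$ is odd.
\end{proof}

\begin{lemma}\label{lem:lift}
The class $z_n$ is the image of a torsion element of $\AQ_3(D_n/\Z;D_n)$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:AQ}. The image of $\psi z$ in $\AQ_3(A_k/R;M)$ is torsion, and
$M$ is torsion-free. So it is the Bockstein of a class
$u\in\AQ_4(A_k/R;M\otimes\Q/\Z)$ of weight $n$. Let $u'$ be the image of $u$ in the
middle term of the Jacobi--Zariski sequence
\[
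 \AQ_4(A'/\Z;A'\otimes\Q/\Z)\to\AQ_4(A'/R';A'\otimes\Q/\Z)
 \xrightarrow{\ \partial\ }\AQ_3(R'/\Z;A'\otimes\Q/\Z).
\]
Then $\partial u'$ is the image of $\partial u\in\AQ_3(R/\Z;M\otimes\Q/\Z)$.

By Lemma~\ref{lem:model}(i), $A'^{\,n-g}$ is dual to $R'^{\,g-1}$ for $g\le N$. By the
choice of $N$, the part of weight $n$ of the last group in the sequence is therefore
the character group of $\AQ^3(R'/\Z;R')_{-1}$. A cycle representing $\partial u$ has
coefficients of weight at least $n-N$. By Lemma~\ref{lem:model}(ii), the character
$\partial u'$ thus factors through the map of Proposition~\ref{prop:rigid}. Hence
$\partial u'=0$.

Lift $u'$ to the first group of the sequence. The Bockstein of the lift is a torsion
element of $\AQ_3(A'/\Z;A')$ that has the same image as $\psi z$ in
$\AQ_3(A'/R';A')$. Now map it to $\AQ_3(D_n/\Z;D_n)$.
\end{proof}

\begin{theorem}\label{thm:nospace}
There is an integer $n$ with the following property. Let $\LL$ be the lattice of flats
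of a loopless matroid that has the binary projective geometry of rank $n$ as a
restriction, and let $\GG$ be any building set in $\LL$. Then:
\begin{itemize}
\item[\rm(i)] every finite complex $W$ with $H^*(W;\Z)/\tors\cong D(\LL,\GG)$ has
$2$-torsion in its cohomology;
\item[\rm(ii)] the graded ring $D(\LL,\GG)$ is not the integral cohomology ring of
any topological space.
\end{itemize}
\end{theorem}

\begin{proof}
Take $n$ as above and put $D=D(\LL,\GG)$. Closure defines an injection
$i:\LL_n\to\LL$ that preserves joins and ranks. The closure of a connected set is
connected, so $iF\in\GG$ for $F\ne\hat0$. For $G\in\GG$ let $i^*G$ be the largest $F$
with $iF\le G$. If $i^*G$ and $i^*G'$ are incomparable, then so are $G$ and $G'$.
Both meet $i(i^*G\vee i^*G')$, so $G\vee G'\in\GG$ and $x_Gx_{G'}=0$. Hence
$x_F\mapsto\sum_{i^*G=F}x_G$ defines a ring map $R_n\to R(\LL,\GG)$. It sends $t_F$
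to $t_{iF}$, preserves the bracket, and induces a map $D_n\to D$.

Let $P=\Z[x_G:G\in\GG]$. Then $\AQ_3(D/\Z;D)=\AQ_3(D/P;D)=\KK(D/P)$. By
Lemma~\ref{lem:lift}, this group contains a torsion element with the same image as
$z_n$ in $\KK(D/R(\LL,\GG))$. By Lemma~\ref{lem:odd} its invariant $\kappa$ is
$t_{i(\hat1)}^{\,n-1}$, which is non-zero in $D/2D$ by
Proposition~\ref{prop:known}(i). Now (i) follows from
Proposition~\ref{prop:obstruction}.

A space with cohomology ring $D$ has finitely generated free homology, concentrated in
even degrees. Take a CW approximation and apply the plus construction. The result is
simply connected and has the same cohomology ring, so it is homotopy equivalent to a
finite complex \cite[Props.\ 3F.12, 4.40, 4C.1]{Ha}. This contradicts (i).
\end{proof}

\section{Examples}

\noindent{\bf The Fano plane.}
For $\LL_3$ the manifold of Theorem~\ref{thm:manifold} is $\CP^2$ blown up in seven
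points, and its cohomology has no torsion. So the Fano plane alone is no obstruction.
The cycle $\varphi$ is defined over the face ring, and
Proposition~\ref{prop:obstruction} applies only to classes over the polynomial ring.

\medskip\noindent{\bf Large binary geometries.}
For every $r$ the ring $D_r$ is the Chow ring of a smooth projective variety in
characteristic $2$. By Theorem~\ref{thm:manifold} it is also the cohomology ring
modulo torsion of a closed almost complex manifold of dimension $2r-2$. For $r\ge n$
every such manifold has $2$-torsion. We have not determined the least $r$ for which
this happens, and we do not know whether torsion at an odd prime is ever forced.

\medskip\noindent{\bf A non-geometric lattice.}
The lattice with three atoms in \cite[\S7]{FY} has building sets for which the Hilbert
series of $D$ is $1+2t$ or $1+3t$. These rings do not satisfy Poincar\'e duality, so
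Theorem~\ref{thm:manifold} does not extend to all atomic lattices.

\end{document}
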